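\documentclass[pra,aps,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\prt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\twb}{t_{\rm WB}}
\newcommand{\orho}{\overline{\rho}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title{Dispersive shock waves in a saturable nonlinear medium
beyond the shock fitting approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use the Whitham modulation equations to study the dispersive shock
formed by a light pulse in a saturable medium. The existing theory rests
on an approximate Riemann function, on a conjectured conservation law at
the soliton edge, and on the Gurevich-Meshcherkin condition that one
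Riemann invariant crosses the shock unchanged. We dispense with all three.
The dispersionless stage is solved exactly. For every nonzero saturation,
the conjectured edge law is found to fail at third order in the amplitude
and the Gurevich-Meshcherkin condition at fourth order: the shock emits a
counter-propagating wave, which we compute for an arbitrary nonlinearity.
The position and intensity of the soliton edge are then obtained to two
more orders in the amplitude than before. The new edge equation is also
free of the pole at which the earlier theory breaks down for intense
pulses.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

When a smooth pulse breaks in a medium where dispersion dominates over
dissipation, its front turns into an expanding train of oscillations
called a dispersive shock wave (DSW). In optics such shocks have been
observed in photorefractive crystals \cite{wan}, fibers \cite{xu} and
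atomic vapors \cite{bienaime}. Following Gurevich and Pitaevskii
\cite{gp}, one describes them as modulated periodic waves obeying the
Whitham equations \cite{whitham,eh}. For the Korteweg-de Vries (KdV) and
cubic nonlinear Schr\"odinger (NLS) equations the Whitham system has
Riemann invariants, and a pulse can be followed in detail before and after
it breaks \cite{gkm,forest,ikp-kdv,ikp-nls}.

Saturation of the nonlinearity destroys this structure, and the theory has
been built on two substitutes for it. The first is the condition of
Gurevich and Meshcherkin \cite{gm}: the dispersionless Riemann invariant
which does not break has the same value on both sides of the shock. The
second is due to El \cite{el}, who described the soliton edge by
continuing the conservation of waves to imaginary wave numbers, and who
also gave an argument for the first condition. The resulting ``shock
fitting'' method was applied to steps in saturable media in
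Refs.~\cite{egkkk,hoefer} and extended to simple-wave pulses by Kamchatnov
\cite{kam19}. Ivanov, Suchorski, Kamchatnov, Isoard and Pavloff
\cite{iskip} combined it with an approximate hodograph solution
\cite{ikp-epl} and obtained the motion of the soliton edge for a realistic
pulse. Their theory compares well with experiment \cite{bienaime}.

The status of the method has since been questioned. Benzoni-Gavage, Mietka
and Rodrigues \cite{bmr} established the soliton limit of the Whitham
equations for a class of systems which includes ours, and named the
validity of El's approach as a key open problem. The limit was made
explicit for the Benjamin-Bona-Mahony equation in Ref.~\cite{gs} and for
the Serre equations by Congy {\it et al.} \cite{congy}, who found that the
imaginary wave number rule reproduces it only to second order in the
amplitude. The rule has also been related to an asymptotic form of
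integrability \cite{kam24}. To improve the theory of a DSW one needs two
further ingredients. One must know when the edge soliton may be treated as
isolated, and one must know the flow on which it moves. To our knowledge,
no correction to the Gurevich-Meshcherkin condition has been derived.

In the present paper we supply these ingredients and solve the
dispersionless problem exactly. The central result is Eq.~\eqref{jump} for
the jump of the Riemann invariant across a weak DSW. It leads to the law
of motion \eqref{final}, in which the velocity and the intensity of the
edge are correct through fourth order in the amplitude. The relation
between these quantities used in Ref.~\cite{iskip} is correct through
second order.

\section{Formulation of the problem}\label{sec2}

In the dimensionless variables of Ref.~\cite{iskip}, the field
$\psi=\sqrt\rho\exp(i\int^x u\,dx)$ obeys
\begin{equation}\label{nls}
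i\psi_t+\tfrac12\psi_{xx}-f(|\psi|^2)\psi=0,\qquad
f(\rho)=\frac{\rho}{1+\gamma\rho},
\end{equation}
or equivalently
\begin{equation}\label{hydro}
\rho_t+(\rho u)_x=0,\qquad
u_t+\Big(\frac{u^2}2+f(\rho)+\frac{\rho_x^2}{8\rho^2}
-\frac{\rho_{xx}}{4\rho}\Big)_x=0 .
\end{equation}
We write $F=\int_0^\rho f\,d\rho$, and define the sound velocity and the
degree of saturation by
\begin{equation}
c=\sqrt{\rho f'}=\frac{\sqrt\rho}{1+\gamma\rho},\qquad
\theta=\frac{\gamma\rho}{1+\gamma\rho}.
\end{equation}
Without dispersion, the invariants
$r_\pm=u/2\pm\gamma^{-1/2}\arctan\sqrt{\gamma\rho}$ travel at the
velocities $v_\pm=u\pm c$. With $\prt_\pm=\prt/\prt r_\pm$ one has
\begin{equation}\label{der}
d\rho=\frac\rho c(dr_+-dr_-),\qquad
\prt_\pm v_\pm=\tfrac32-\theta,\qquad
\prt_\mp v_\pm=\tfrac12+\theta .
\end{equation}
We take the initial condition of Ref.~\cite{iskip}: $u=0$ and
$\rho=\orho(x)$, where
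\begin{equation}\label{init}
\orho(x)=\rho_0\left[1+\delta\,(1-x^2/l^2)\right]\quad(|x|\le l),\qquad
\orho(x)=\rho_0\quad(|x|>l),
\end{equation}
and $\delta>0$. The subscript $0$ refers to the background, where
$r_\pm=\pm r_0$. The bump splits in two, and we follow the half which
moves to the right. We seek the position $x_s(t)$ and the intensity
$\rho_s(t)$ of the soliton edge of its DSW.

Let $V_s=dx_s/dt$ and $\alpha=(V_s-u)/c$. By Eq.~\eqref{der}, the fitting
relations used at this edge in Refs.~\cite{egkkk,iskip} can be written
\begin{equation}\label{fit}
\frac{dV_s}{dr_+}=\Lambda_{\rm fit}\equiv\frac12-\frac{\theta}{1+2\alpha},
\qquad r_-=-r_0 .
\end{equation}
The pole at $\alpha=-1/2$ has no counterpart in the simulations of
Ref.~\cite{iskip}, and its meaning was left open there.

Like the works just cited, we adopt the Gurevich-Pitaevskii description,
that is, the limit $l\to\infty$ at fixed $t/l$, with a single-phase wave
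inside the shock. Section~\ref{sec3} and the modulation identities of
Sec.~\ref{sec4} hold at any amplitude. The statements on orders of
accuracy are asymptotic in $\delta$, at fixed but arbitrary
$\gamma\rho_0$. They refer to the KdV scaling, in which the amplitude is
of order $\delta$, the wavelength is of order $\delta^{-1/2}$,
$x-c_0t\sim l$ and $t\sim l/\delta$.

For these statements we make the usual assumption of perturbation theory.
The scaled modulation parameters, as functions of time and of the phase
counted from the soliton edge, are supposed to have expansions in powers
of $\delta$ to the orders used. The coefficients and their time
derivatives are supposed continuous up to that edge and of bounded
variation across the shock. We do not prove existence theorems for the
Whitham equations.

\section{Dispersionless stage}\label{sec3}

\subsection{Riemann function}

A function $h(\rho,u)$ is a conserved density of the dispersionless
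equations, with flux $j$, if $\prt_\pm j=v_\pm\prt_\pm h$. These two
relations are compatible when $h_{uu}=(\rho/c)^2h_{\rho\rho}$. We put
\begin{equation}
\phi=\sqrt\gamma\,(r_+-r_-),\qquad \tau=\sqrt\gamma\,(r_++r_-),\qquad
h=\sqrt{\rho/c}\;Z .
\end{equation}
Then $Z_{\tau\tau}-Z_{\phi\phi}
+\sqrt{\rho/c}\,(\sqrt{c/\rho})_{\phi\phi}Z=0$. Since
$\gamma\rho=\tan^2(\phi/2)$ and $2\sqrt\gamma\,c=\sin\phi$, this reads
\begin{equation}\label{sphere}
Z_{\tau\tau}-Z_{\phi\phi}+\Big(\frac{3}{4\sin^2\phi}-\frac14\Big)Z=0 .
\end{equation}
For $Z/\sqrt{\sin\phi}$ it is the wave equation on the unit sphere, with
azimuthal number one. Classical constructions \cite{olevskii,copson} then
give its Riemann function in terms of the Legendre function $P_{1/2}$ and
the Bessel function $I_0$:
\begin{equation}\label{R}
\cR(\phi,\phi_*,\tau)=\cK(\tau,\phi-\phi_*)
+\int_{\phi-\phi_*}^{\tau}\cK(\tau,s)\,Q(\phi,s)\,ds,
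\end{equation}
where
\begin{equation}
\cK(\tau,s)=I_0\big(\tfrac12\sqrt{\tau^2-s^2}\big),\qquad
Q=\prt_sP_{1/2}(\chi),\qquad
\chi=\frac{\cos s-\cos\phi\cos\phi_*}{\sin\phi\sin\phi_*}.
\end{equation}

Let us verify this. The kernel $\cK$ is entire in $\tau^2-s^2$ and obeys
$\cK_{\tau\tau}-\cK_{ss}=\cK/4$. Also
\[
\chi_s^2-\chi_\phi^2=\frac{1-\chi^2}{\sin^2\phi},\qquad
\chi_{ss}-\chi_{\phi\phi}=-\frac{2\chi}{\sin^2\phi},
\]
so Legendre's equation gives
$Q_{ss}-Q_{\phi\phi}+3Q/(4\sin^2\phi)=0$. Since $P'_{1/2}(1)=3/8$, we have
$Q(\phi,\phi-\phi_*)=\frac38(\cot\phi-\cot\phi_*)$.

Now apply the operator \eqref{sphere} to Eq.~\eqref{R}. The first term
yields $3\cK(\tau,\phi-\phi_*)/(4\sin^2\phi)$. In the second we replace
$\cK_{\tau\tau}$ by $\cK_{ss}+\cK/4$ and integrate twice by parts. The
integrals and the terms at $s=\tau$ cancel, leaving
\[
2\cK(\tau,\phi-\phi_*)\frac{d}{d\phi}Q(\phi,\phi-\phi_*)
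=-\frac{3\cK(\tau,\phi-\phi_*)}{4\sin^2\phi}.
\]
Thus $\cR$ solves Eq.~\eqref{sphere}. The integrand in Eq.~\eqref{R} is
odd in $s$, so $\cR$ is even in $\tau$ and equals $1$ on both
characteristics $\tau=\pm(\phi-\phi_*)$. It is regular when
$0<\phi+\phi_*\pm\tau<2\pi$, because then $\chi>-1$.

\subsection{General solution}

We use Riemann's method in the form of a conservation law
\cite{senashov}, which needs no unfolding of the hodograph plane. Mark by
a star the state at the observation point $(x,t)$, and choose
\begin{equation}
h=\frac{\sqrt{\rho/c}}{2\sqrt{\rho_*c_*}}\,\cR(\phi,\phi_*,\tau-\tau_*).
\end{equation}
This density is regular on the whole flow, since
$\phi\pm\tau=\pm2\sqrt\gamma\,r_\pm$ lies in $(0,\pi)$.

On the line $r_+=r_{+*}$ we have $h\propto\sqrt{\rho/c}$, and therefore
$\prt_-(v_+h-j)=2c\,\prt_-h+(\frac12+\theta)h=0$. Likewise $v_-h-j$ is
constant on $r_-=r_{-*}$. The two constants differ by $2c_*h_*=1$.

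Let the $r_+$ and $r_-$ characteristics through $(x,t)$ start at $x=a$ and
$x=b$. Integrating the closed form $h\,dx-j\,dt$ around the triangle which
they form with the initial line gives $t=\int_a^bh\,dx$. Dropping the
stars, we obtain
\begin{equation}\label{tab}
t(a,b)=\frac1{2\sqrt{\rho c}}\int_a^b
\sqrt{\frac{\orho(x')}{\overline c(x')}}\;
\cR\big(\overline\phi(x'),\phi,\tau\big)\,dx' .
\end{equation}
Bars denote initial values, and $\rho,c,\phi,\tau$ are evaluated at
$r_+=\overline r_+(a)$, $r_-=\overline r_-(b)$. The position follows from
$\prt x/\prt a=v_-\,\prt t/\prt a$ with $x(b,b)=b$. This single exact
formula replaces the three approximate branches used in
Refs.~\cite{iskip,ikp-epl}.

\subsection{Simple wave solution}

The right-moving simple wave, in which $r_-=-r_0$, is bounded by the
characteristic $b=l$. On this boundary the time is $t_l(a)=t(a,l)$ and the
position is $x_l(a)=l+\int_l^av_-t_l'\,da$. Beyond it the $r_+$
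characteristics are straight:
\begin{equation}\label{simple}
x=x_l(a)+v_+(a)\,[t-t_l(a)],\qquad -l\le a\le l .
\end{equation}
They cross when $v_+'(t-t_l)=2c\,t_l'$. As in Ref.~\cite{iskip}, we
consider pulses which break first at $a=l$. This is always so for small
$\delta$, where the crossing time is proportional to $1/a$ at leading
order. Since $t_l(l)=0$ and $t_l'(l)=-1/(2c_0)$, we recover the known
breaking time $\twb=2l/[(3-2\theta_0)c_0\delta]$.

\section{Dispersive shock waves}\label{sec4}

We now derive from the Whitham equations the two relations which replace
Eqs.~\eqref{fit}, and then apply them to a step and to the pulse
\eqref{init}.

\subsection{Soliton edge}\label{sec41}

In this subsection $n$ and $w$ denote the local intensity and velocity in
a periodic wave of length $L$ and phase velocity $V_s$. The conservation
laws for $n$, $w$ and $nw$ give three first integrals. We parametrize them
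by $\rho$, $V$ and $\eps$:
\begin{equation}\label{int}
\begin{split}
n(w-V_s)&=-\rho V,\\
\tfrac12(w-V_s)^2+f(n)+\frac{n_x^2}{8n^2}-\frac{n_{xx}}{4n}
&=\tfrac12V^2+f(\rho),\\
n(w-V_s)^2+p(n)+\frac{n_x^2}{4n}-\frac{n_{xx}}4&=\rho V^2+p(\rho)-\eps .
\end{split}
\end{equation}
Here $p(n)=nf(n)-F(n)$ and $V^2<c^2(\rho)$. We set $u=V_s-V$. Elimination
of $n_{xx}$ gives
\begin{equation}\label{profile}
n_x^2=4(\rho-n)^2(\sigma-V^2)-8\eps n,\qquad
\sigma=2n\,\frac{F(n)-F(\rho)-f(\rho)(n-\rho)}{(n-\rho)^2}.
\end{equation}
For $\eps=0$ this is a dark soliton on the background $(\rho,u)$. We take
$\rho,u,V$ and $\sqrt\eps$ as modulation parameters.

Let $N=\int_0^L(\rho-n)\,dx$ and $\Theta=\int_0^L(u-w)\,dx$. In a
traveling wave each flux is $V_s$ times its density plus a constant, and
the constants are fixed by Eqs.~\eqref{int}. With the conservation of
waves $(1/L)_t+(V_s/L)_x=0$, the three averaged laws become
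\begin{equation}
\begin{gathered}
\rho_t+(\rho u)_x=\dot N/L,\qquad
u_t+(u^2/2+f)_x=\dot\Theta/L,\\
(\rho u)_t+(\rho u^2+p-\eps)_x=(V_s\dot N+N\dot V_s)/L ,
\end{gathered}
\end{equation}
where the dot means $\prt_t+V_s\prt_x$. Subtract from the third equation
$u$ times the first and $\rho$ times the second. Denoting by $\nu$ the
number of waves counted from the soliton edge, so that
$\prt_\nu=L\prt_x$, we find
\begin{equation}\label{exact}
\rho\dot P-N\Big(\dot u+\frac{V\dot\rho}{\rho}\Big)=\frac{\prt\eps}{\prt\nu},
\qquad
P\equiv\Theta-\frac{VN}\rho=\frac V\rho\int_0^L\frac{(\rho-n)^2}{n}\,dx .
\end{equation}
This identity holds throughout the shock.

The right-hand side is the force exerted on a soliton by its neighbors.
Although $\eps=0$ at the edge, its derivative need not vanish there. We
now show that for the pulse \eqref{init} it vanishes to the required
order. Write
\begin{equation}
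\sqrt\eps=\delta^{3/2}(q_0+\delta q_1+\delta^2q_2+\delta^3q_3+\dots),
\end{equation}
where all the $q_j$ vanish at $\nu=0$.

The first two terms are governed by the KdV equation with its first
correction. By Kodama's theorem \cite{kodama}, a near-identity change of
the field and of the coordinate reduces any such equation, to this order,
to a flow of the KdV hierarchy. The Whitham system then has three Riemann
invariants $\lambda_2\le\lambda_3\le\lambda_4$. Since the pulse breaks at
its boundary with a uniform state, $\lambda_2$ is constant \cite{gkm}.

Near the edge, $\sqrt\eps\propto\lambda_3-\lambda_2$ and
$L\propto-\ln(\lambda_3-\lambda_2)$. The invariant $\lambda_3$ travels at
the velocity $V_s-L\,\prt_3V_s/\prt_3L$, where
$\prt_3=\prt/\prt\lambda_3$. A characteristic which carries a small value
of $\lambda_3-\lambda_2$ is emitted just after breaking, and it leaves the
edge at the rate
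\[
\frac{d\nu}{dt}=-\frac{\prt_3V_s}{\prt_3L}\propto\lambda_3-\lambda_2 ,
\]
with a positive coefficient. At any $t>\twb$ we therefore have
$\lambda_3-\lambda_2=O(\nu)$, so that $q_0$ and $q_1$ are $O(\nu)$.

The first four coefficients of $\eps/\delta^3$ are $q_0^2$, $2q_0q_1$,
$q_1^2+2q_0q_2$ and $2(q_0q_3+q_1q_2)$. All of them are $o(\nu)$. We
average Eq.~\eqref{exact} over $(0,\nu)$ and let $\nu\to0$. This gives, at
the edge,
\begin{equation}\label{free}
dP=\frac{N}{\rho^2}\,(\rho\,du+V\,d\rho)
\end{equation}
through relative order $\delta^3$, which determines $V_s$ through order
$\delta^4$. Equation \eqref{free} is the adiabatic law of an isolated
soliton. It is a form of the soliton limit of Ref.~\cite{bmr}; for the
Kerr case see Refs.~\cite{busch,ik22}.

To make it explicit, set $\eps=0$ and consider
$W=\int(\rho-n)\sqrt{\sigma-V^2}\,dn/n$, taken from the soliton minimum to
$\rho$. Differentiation under the integral gives
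\begin{equation}
dW=-P\,d(\rho V)+(c^2-V^2)\frac N\rho\,d\rho,\qquad
N=\int\frac{dn}{\sqrt{\sigma-V^2}} .
\end{equation}
Equality of the mixed derivatives of $W$ turns Eq.~\eqref{free} into
\begin{equation}\label{maxwell}
\rho P_V\,d(\rho V)=\rho N\,du+\left[(c^2-V^2)N_V-VN\right]d\rho .
\end{equation}
Moreover $\rho VP_V=\prt_VE_s$, where
$E_s=W+\rho VP=\int(\rho-n)\sigma\,dn/(n\sqrt{\sigma-V^2})$.

We put $n=\rho(1-z)$ and $\mu=1-\alpha^2$. For the nonlinearity
\eqref{nls} one has $\sigma=c^2(1-\zeta)$, with
\begin{equation}\label{zeta}
\zeta=1-(1-z)\,g(\theta z),\qquad
g(\xi)=-2\,\frac{\xi+\ln(1-\xi)}{\xi^2}=\int_0^1\frac{2s\,ds}{1-s\xi}.
\end{equation}
The last form shows that $d\zeta/dz>0$ on $[0,1]$, so $z(\zeta)$ is
analytic there. Then $N=\rho\cN/c$ and $P_V=-2\cM/c$, where
\begin{equation}\label{NM}
\cN=\int_0^\mu\frac{z_\zeta\,d\zeta}{\sqrt{\mu-\zeta}},\qquad
\cM=\int_0^\mu\frac{[z\,g(\theta z)\,z_\zeta]_\zeta\,d\zeta}{\sqrt{\mu-\zeta}} .
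\end{equation}
Substitution in Eq.~\eqref{maxwell} yields the edge equation
\begin{equation}\label{edge}
dV_s=\Lambda_+dr_++\Lambda_-dr_-,\qquad
\Lambda_\pm=1-\frac{\cN}{2\cM}
\pm\alpha\Big(\frac{\cN+2\mu\cN_\mu}{2\cM}-1\Big).
\end{equation}
For $\gamma=0$ we have $\cN=\cM=2\sqrt\mu$ and $\Lambda_\pm=1/2$, which is
the known NLS result.

Let us compare Eq.~\eqref{edge} with Eq.~\eqref{fit} for shallow solitons.
We have $\zeta=s_1(z+p_2z^2+p_3z^3+\dots)$, with
\[
s_1=1-\tfrac23\theta,\qquad s_1p_2=\tfrac23\theta-\tfrac12\theta^2,\qquad
s_1p_3=\tfrac12\theta^2-\tfrac25\theta^3 .
\]
Inverting this series and writing $\hat\mu=\mu/s_1$, we get
\begin{equation}
\begin{split}
\cN&=\frac{2\sqrt\mu}{s_1}\Big[1-\tfrac43p_2\hat\mu
+\tfrac85(2p_2^2-p_3)\hat\mu^2+\dots\Big],\\
\cM&=\frac{2\sqrt\mu}{s_1^2}\Big[1+(\tfrac89\theta-4p_2)\hat\mu
+(16p_2^2-\tfrac{32}5p_3-\tfrac{64}{15}\theta p_2
+\tfrac45\theta^2)\hat\mu^2+\dots\Big].
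\end{split}
\end{equation}
Near $\alpha=1$ it follows that $\Lambda_-=\frac12+\theta+O(\mu)$ and
\begin{equation}\label{diff}
\Lambda_+=\Lambda_{\rm fit}
+\frac{\theta\,(300-665\theta+378\theta^2)}{225\,(3-2\theta)^2}\,\mu^2
+O(\mu^3),
\end{equation}
where $\Lambda_{\rm fit}=\frac12-\frac13\theta-\frac19\theta\mu
-\frac7{108}\theta\mu^2+O(\mu^3)$.

Let $\delta_s=(\rho_s-\rho_0)/\rho_0$. To leading order
$r_+-r_0=c_0\delta_s$ and $d(v_+-V_s)/dr_+=s_1$, so $\mu=2s_1\delta_s$.
Integrating Eq.~\eqref{diff} from the breaking point gives
\begin{equation}\label{third}
V_s-V_s^{\rm fit}=\frac{4\theta_0(300-665\theta_0+378\theta_0^2)}{6075}\,
c_0\delta_s^3+O(\delta^4).
\end{equation}
The quadratic factor has negative discriminant. The fitting rule therefore
fails at third order for every $\gamma>0$, as it does for the Serre
equations \cite{congy}.

The difference is larger for deep solitons. To first order in $\theta$,
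Eq.~\eqref{zeta} gives $z=\zeta+\frac23\theta\zeta(1-\zeta)$. Hence
$\cN=2\sqrt\mu\,[1+\frac23\theta(1-\frac43\mu)]$ and
$\cM=2\sqrt\mu\,[1+\frac43\theta(1-\frac43\mu)]$, and
\begin{equation}
\Lambda_+=\frac12-\frac\theta9\,(1+6\alpha-4\alpha^2)+O(\theta^2),
\qquad -1\le\alpha\le1 .
\end{equation}
At $\alpha=0$ the saturation term is nine times smaller than in
Eq.~\eqref{fit}, and there is no pole at $\alpha=-1/2$.

In general $\cN/\sqrt\mu$ and $\cM/\sqrt\mu$ are analytic, so $\Lambda_\pm$
can be singular only where $P_V=0$. This is the threshold of instability
of the dark soliton \cite{stab}. It is not reached for
$\gamma\rho\le9/5$. Indeed, let $\ell=g'/g$. Then
$zgz_\zeta=z/[1-(1-z)\theta\ell(\theta z)]$, whose derivative has the sign
of
\[
1-\theta\ell(\theta z)+z(1-z)\theta^2\ell'(\theta z).
\]
By Eq.~\eqref{zeta}, $g$ is a superposition of log-convex functions, so
$\ell'\ge0$. Thus $\cM>0$ whenever $\theta\ell(\theta)<1$. The product
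$\theta\ell(\theta)$ increases with $\theta$, and the inequality is
equivalent to
$\gamma\rho(3+\gamma\rho)<3(1+\gamma\rho)\ln(1+\gamma\rho)$, which holds at
$\gamma\rho=9/5$. The pole met in Ref.~\cite{iskip} is thus a defect of
the fitting rule. It is absent from the soliton limit of the Whitham
equations.

\subsection{Jump of the Riemann invariant $r_-$}\label{sec42}

We turn to the second relation \eqref{fit}, keeping $f$ arbitrary with
$f'>0$ and $3f'+\rho f''\ne0$. It is convenient to use the mass coordinate
$dy=\rho\,dx-\rho u\,dt$ and the specific volume $v=1/\rho$, as in
Refs.~\cite{gavserre,bmr}. Define
\[
e(v)=vF(1/v),\qquad \kappa(v)=\frac1{4v^4},\qquad
\varpi=-e'-\tfrac12\kappa'v_y^2+(\kappa v_y)_y .
\]
Equations \eqref{hydro} and their conservation laws become
\begin{equation}\label{lag}
\begin{gathered}
v_t=u_y,\qquad u_t+\varpi_y=0,\qquad
(uv)_t+(v\varpi-\tfrac12u^2+e-\tfrac12\kappa v_y^2)_y=0,\\
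(\tfrac12u^2+e+\tfrac12\kappa v_y^2)_t+(u\varpi-\kappa v_yu_y)_y=0 .
\end{gathered}
\end{equation}

Consider a periodic wave depending on $y-Ut$. From now on in this
subsection $v$ and $u$ stand for averages over $y$, and $\tilde v$ is the
oscillating part of the volume. The oscillating parts of the velocity and
of $\varpi$ are $-U\tilde v$ and $-U^2\tilde v$. We introduce
\begin{equation}
\begin{aligned}
M&=U\av{\tilde v^2},&
\cE&=\tfrac12UM+\av{e(v+\tilde v)}-e(v)+G,\\
G&=\tfrac12\av{\kappa(v+\tilde v)\tilde v_y^2},\qquad&
\Pi&=\av{e'(v+\tilde v)}-e'(v)
+\tfrac12\av{\kappa'(v+\tilde v)\tilde v_y^2}.
\end{aligned}
\end{equation}
These four quantities vanish at both edges of a DSW. Averaging
Eqs.~\eqref{lag} and subtracting the contributions of the mean flow, we
obtain
\begin{equation}\label{avg}
\begin{gathered}
v_t=u_y,\qquad u_t=(e'+\Pi)_y,\\
M_t+(2UM+2G-\cE)_y=-\Pi v_y,\qquad
\cE_t+(U^2M+2UG)_y=\Pi v_t .
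\end{gathered}
\end{equation}

Let $C(v)=\sqrt{e''}=\rho c$, $D_\pm=\prt_t\pm C\prt_y$ and
$R=u+\int C\,dv$. Outside the shock $R=2r_-$. We separate the acoustic
parts of the averages by defining
\[
H=\cE-CM,\qquad \Sigma=\Pi-C'M,\qquad \Phi=2(U-C)M+2G-H,
\]
and $\Psi=(U-C)^2M+2(U-C)G$. Equations \eqref{avg} then read
\begin{subequations}\label{four}
\begin{align}
D_+v&=R_y,\\
D_-R&=(C'M+\Sigma)_y,\label{fourR}\\
D_+M&=-\Phi_y-(2C'M+\Sigma)v_y,\\
D_+H&=-\Psi_y-C'(H+\Phi)v_y+\Sigma R_y .\label{fourH}
\end{align}
\end{subequations}
Set $\beta=C'/(2C)$ and $Y=(\Sigma-\beta\Phi)/(2C)$. Using
$D_-=D_+-2C\prt_y$, we find
\begin{align*}
D_-(\beta M)&=-(C'M)_y-\beta\Phi_y-\beta\Sigma v_y+\beta'MR_y,\\
D_-Y&=D_+Y-\Sigma_y+(\beta\Phi)_y+2\beta(\Sigma-\beta\Phi)v_y .
\end{align*}
Adding these to Eq.~\eqref{fourR} gives, for $\hat R=R+\beta M+Y$, the
exact identity
\begin{equation}\label{key}
D_-\hat R=D_+Y+\left[\beta\Sigma+(\beta'-2\beta^2)\Phi\right]v_y
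+\beta'MR_y .
\end{equation}
At both edges $\hat R=R$.

We now evaluate Eq.~\eqref{key} for a weak shock, with $r_-=-r_0$ ahead of
it. Here $\tilde v$ and $U-C$ are $O(\delta)$, $M$ is $O(\delta^2)$, and
$G$ and $T=e'''\av{\tilde v^3}/6$ are $O(\delta^3)$. On the modulation
scale, $\prt_y$ preserves the order of a quantity and $D_+$ raises it by
one. The relation $\av{\tilde v\varpi}=-U^2\av{\tilde v^2}$ gives
$(U^2-C^2)\av{\tilde v^2}=3T+2G+O(\delta^4)$, that is,
\begin{equation}
(U-C)M=\tfrac32T+G+O(\delta^4).
\end{equation}
Let $\beta_1=e''''/e'''$ and $\beta_2=\kappa'/\kappa$, and note that
$\beta'=\beta(\beta_1-4\beta)$. Taylor expansion of the averages yields,
with errors $O(\delta^4)$,
\begin{equation}\label{taylor}
\begin{gathered}
H=T+G,\qquad \Phi=2T+3G,\qquad
\Sigma=(\beta_1-3\beta)T+(\beta_2-2\beta)G,\\
2CY=(\beta_1-5\beta)H+(\beta_2-\beta_1)G,\\
\beta\Sigma+(\beta'-2\beta^2)\Phi
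=\beta\left[(\beta_1-5\beta)(H+\Phi)+(\beta_2-\beta_1)G\right].
\end{gathered}
\end{equation}

By Eq.~\eqref{fourR}, $R_y=O(\delta^2)$. The right-hand side of
Eq.~\eqref{key} is then $O(\delta^4)$, and so is $\hat R+2r_0$. It follows
that
\[
D_-\hat R=-2C_0\hat R_y+O(\delta^5),\qquad
\beta'MR_y=-\tfrac12(\beta\beta'M^2)_y+O(\delta^5).
\]
By Eq.~\eqref{fourH}, the terms proportional to $\beta_1-5\beta$ also
combine into a derivative. We are left with
\begin{equation}
-2C\hat R_y=\frac{\beta_2-\beta_1}{2C}\left[G_t+(CG)_y\right]
-\Big[\frac{\beta_1-5\beta}{2C}\Psi+\frac{\beta\beta'}2M^2\Big]_y
+O(\delta^5),
\end{equation}
where the coefficients outside the derivatives may be evaluated at
$\rho_0$.

We integrate across the shock. The last bracket vanishes at both edges,
and $\int G\,dy$ is the diffraction energy of the shock,
\begin{equation}
\cG(t)=\int_{\rm DSW}\Big\langle\frac{\rho_x^2}{8\rho}\Big\rangle dx .
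\end{equation}
Since $e'''/\kappa=-4(3f'+\rho f'')$, we have
$\beta_2-\beta_1=\rho^2\prt_\rho\ln|3f'+\rho f''|$. The jump
$\eta=r_-(x_s,t)+r_0$ is therefore
\begin{equation}\label{jump}
\eta=\Big[\frac1{8c^2}\frac{d}{d\rho}\ln|3f'+\rho f''|\Big]_{\rho_0}
\frac{d\cG}{dt}+O(\delta^5).
\end{equation}

The derivation holds for any $e$ and $\kappa$, and the coefficient
vanishes when $e'''/\kappa$ is constant. This provides two checks, since
the ratio is constant for the cubic NLS equation and for the Boussinesq
equation ($\kappa$ constant, $e$ cubic), both of which are integrable. The
order of the effect is consistent with earlier work on one-way reductions.
Right- and left-moving waves decouple through third order in the
Fermi-Pasta-Ulam chain \cite{gpr}, while nonlocal terms appear at higher
order for water waves \cite{burde}.

For a saturable medium $3f'+\rho f''=(3+\gamma\rho)/(1+\gamma\rho)^3$, and
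\begin{equation}\label{jumpsat}
\eta=-\cB\,\frac{d\cG}{dt}+O(\delta^5),\qquad
\cB=\frac{\theta_0(4-3\theta_0)}{4\rho_0c_0^2(3-2\theta_0)} .
\end{equation}
The coefficient $\cB$ is positive for every $\gamma>0$. A shock whose
diffraction energy grows thus emits a left-moving wave.

\subsection{Positive pulse}\label{sec43}

Only the leading order of $\cG$ is needed. It follows from the KdV
equation for $\rho'=\rho-\rho_0$,
\begin{equation}\label{kdv}
\rho'_t+(c_0+A\rho')\rho'_x-\frac{\rho'_{xxx}}{8c_0}=0,\qquad
A=\frac{(3-2\theta_0)c_0}{2\rho_0}.
\end{equation}
For a shock entering the uniform background we may set $\lambda_2=0$, and
the periodic wave is
\[
\rho'=\lambda_3+\lambda_4-2\lambda_4\,
{\rm dn}^2\Big(\sqrt{\tfrac43c_0A\lambda_4}\,(x-V_st),m\Big),\qquad
m=1-\lambda_3/\lambda_4 .
\]
In terms of the complete elliptic integrals $K(m)$ and $E(m)$, one has
$\av{m^2{\rm sn}^2{\rm cn}^2{\rm dn}^2}=\Omega/15$, and thus
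\begin{equation}\label{G}
\cG=\frac{8c_0A}{45\rho_0}\int\lambda_4^3\,\Omega(m)\,dx,\qquad
\Omega=2(1-m+m^2)\frac EK-(1-m)(2-m).
\end{equation}

\subsubsection{Step-like initial condition}

Consider a self-similar shock with intensity $\rho_0(1+\delta_s)$ behind
it. Let $S=m(1-m)$ and $X=E/K-1+m$. The solution of Ref.~\cite{gp} is
\[
\lambda_4=\rho_0\delta_s,\qquad
\frac xt=c_0+A\lambda_4[1-s(m)],\qquad s=\frac{1+m}3-\frac{2S}{3X}.
\]
The differentiation formulas for $E$ and $K$ give $X'=\frac12-X^2/(2S)$.
Also $\Omega=2(1-S)X-SS'$, so that $\Omega'=5S-2S'X-(1-S)X^2/S$. An
integration by parts yields
\begin{equation}
\int_0^1\Omega\,s'\,dm
=\int_0^1\Big(\frac\Omega3+\frac{2S\Omega'}{3X}\Big)dm=\frac{10}3I,\qquad
I=\int_0^1\frac{m^2(1-m)^2K}{E-(1-m)K}\,dm .
\end{equation}
Since $0<X<m/2$ for $0<m<1$, we have $I>1/6$. Expanding $m/X$ in powers of
$m$ gives $I=\frac16+\frac1{120}+\frac1{384}+\dots\approx0.18$. Equations
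\eqref{jumpsat} and \eqref{G} now lead to
\begin{equation}\label{step}
\eta=-\frac I{27}\,\theta_0(4-3\theta_0)(3-2\theta_0)\,c_0\delta_s^4
+O(\delta_s^5).
\end{equation}
Hence two nearby states with equal $r_-$ cannot be joined by a single DSW
of this type. The Gurevich-Meshcherkin condition fails for arbitrarily
weak shocks in every saturable medium.

\subsubsection{The parabolic initial condition}

Let $V_s^0(r_+)$ solve $dV_s^0/dr_+=\Lambda_+$ at $r_-=-r_0$, with
$V_s^0(r_0)=c_0$. If the emitted wave were absent, the edge would move
through the simple wave \eqref{simple} with $dx=V_s^0\,dt$. As in
Ref.~\cite{kam19}, this gives a linear equation,
\begin{equation}
(v_+-V_s^0)\frac{dt}{da}+v_+'\,(t-t_l)=2c\,t_l' .
\end{equation}
Its integrating factor $\Gamma=\exp\int dv_+/(v_+-V_s^0)$ behaves as
$(r_+-r_0)^{3/2}$ near the background. The solution which is bounded at
$a=l$ is
\begin{equation}\label{ta}
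t(a)=\frac1{\Gamma(a)}\int_l^a
\frac{2c\,t_l'+v_+'t_l}{v_+-V_s^0}\,\Gamma\,da' .
\end{equation}
It starts from $\twb$ at $a=l$ and tends to infinity as $a\to-l$.

It remains to include the emitted wave. This wave crosses the smooth part
of the pulse in a time of order $l/c_0$, whereas $\eta$ varies on the
scale $l/(c_0\delta)$. So $r_-=-r_0+\eta(t)+O(\delta^5)$ throughout that
part. By Eq.~\eqref{der}, all its $r_+$ characteristics gain the same
velocity $(\frac12+\theta_0)\eta(t)$. These characteristics leave the
left-moving half of the pulse long before it breaks, so the other shock
does not affect them.

At the edge, $\Lambda_-=\frac12+\theta_0+O(\delta)$. The change of
$\Lambda_+$ caused by $\eta$ is $O(\delta^4)$, and it is integrated over a
range of $r_+$ of order $\delta$. Equation \eqref{edge} therefore gives
\begin{equation}
V_s=V_s^0(r_+)+(\tfrac12+\theta_0)\,\eta(t)+O(\delta^5).
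\end{equation}
The edge and the smooth profile thus undergo the same translation, and
Eq.~\eqref{ta} is unchanged. With Eqs.~\eqref{der} and \eqref{jumpsat} we
arrive at
\begin{equation}\label{final}
\begin{split}
x_s&=x_l(a)+v_+(a)\,[t(a)-t_l(a)]
-(\tfrac12+\theta_0)\,\cB\,\cG(t)+O(l\delta^4),\\
\rho_s&=\frac1\gamma\tan^2\Big\{\frac{\sqrt\gamma}2
[\overline r_+(a)+r_0]\Big\}
+\frac{\rho_0}{c_0}\,\cB\,\frac{d\cG}{dt}+O(\delta^5),
\end{split}
\end{equation}
at fixed $t/\twb$. Here $\cG(t)$ is the integral \eqref{G} over the
KdV-Whitham solution with initial profile $\rho'=(\orho-\rho_0)/2$, which
is known in quadratures \cite{gkm,ikp-kdv}.

Equations \eqref{tab}, \eqref{edge}, \eqref{ta} and \eqref{final} give the
motion of the edge in parametric form. They improve the error in $V_s$
from $O(\delta^3)$, see Eq.~\eqref{third}, to $O(\delta^5)$, and the error
in $x_s$ from $O(l\delta^2)$ to $O(l\delta^4)$.

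The total emission has a simple expression. Equation \eqref{kdv} conserves
$\int[A\rho'^3/6+(\rho'_x)^2/(16c_0)]\,dx$. Initially only the cubic term
contributes. A positive pulse disperses into linear waves, so at late
times only the gradient term remains. Thus
$\cG(\infty)=(c_0A/3\rho_0)\int\rho'^3(x,0)\,dx$, where the integral
equals $\frac4{35}l\rho_0^3\delta^3$. To leading order,
\begin{equation}\label{area}
\int_{\twb}^\infty\eta\,dt=-\frac{\theta_0(4-3\theta_0)}{210}\,l\,\delta^3 .
\end{equation}

\section{Conclusion}\label{sec5}

We have described the splitting of a light pulse in a saturable medium,
and the motion of the soliton edge of its shock, without the two
assumptions of the fitting method. The dispersionless solution is exact at
any amplitude. Within modulation theory and the regular expansion assumed
in Sec.~\ref{sec2}, the edge is obtained to two more orders in the
amplitude than in Ref.~\cite{iskip}, for any degree of saturation.

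Both fitting assumptions turn out to be inexact, but the coefficients of
their leading errors are small. For $\gamma\rho_0=1/2$, the value used for
positive pulses in Ref.~\cite{iskip}, Eqs.~\eqref{third} and \eqref{step}
give about $0.026\,c_0\delta_s^3$ and $-0.016\,c_0\delta_s^4$. This is
consistent with the good agreement with simulations reported there.

For intense pulses, Eq.~\eqref{edge} continues the edge law beyond the
pole at $\alpha=-1/2$. In that regime it is an approximation, because we
control the emitted wave and the force between solitons only for weak
shocks. We have not revised the law of the small-amplitude edge. The
emitted wave, Eqs.~\eqref{step} and \eqref{area}, is absent in a Kerr
medium, and its observation would be a direct sign of nonintegrability in
a dispersive shock.

\end{document}
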